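# Heavy-Traffic Optimal Dispatching of Markovian Jobs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive at $k$ servers, and each must be assigned on arrival to the server that will finish it. Can such a system match one optimally scheduled server of the same total speed? In heavy traffic, this was known for general size distributions only when sizes are revealed on arrival and have light enough tails.

We show that the answer is yes for every size distribution with finite mean and for all server speeds. Sizes may be known, unknown, or gradually revealed by a Markov chain. For Markovian jobs at load $\rho$, our policy holds on average only $O(\log\frac1{1-\rho})$ more jobs than the single server, and $o(\log\frac1{1-\rho})$ more when tails are heavy. It combines the grades and prevailing costs of the Markovian price of information with a way of moving capacity between servers instead of moving jobs.

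## 1 Introduction

Consider a compute service whose jobs carry too much data to be moved. Each job is placed on one of $k$ machines when it arrives, and it stays there until it finishes. Nobody knows how long a job will run, although its progress gives hints. The question is:

> How should jobs be placed and scheduled to minimize mean response time, and how much is lost compared with one machine of the same total speed?

Three features make this hard.

1. *Immediate dispatch.* One machine may idle, or serve a long job, while short jobs wait elsewhere.
2. *Uncertain sizes.* We cannot spread the long jobs evenly, because we do not know which ones they are.
3. *Heavy tails.* With infinite variance, even the optimal queue can be as short as $O(\log\frac1{1-\rho})$, so a logarithmic loss is already too much.

A policy is *heavy-traffic optimal* if its ratio to the optimum tends to $1$ as the load $\rho$ tends to $1$. Grosof et al. [7] achieve this under (1), when sizes are known exactly and satisfy a tail condition slightly stronger than finite variance. Scully et al. [11] achieve it under (2), when jobs move freely between servers and the size $S$ has $\mathbb E[S^2\log^+S]<\infty$. To our knowledge, the problem was open for general distributions under (1) and (2) together, and under (1) and (3) together. Splitting the arrivals at random and scheduling each server optimally loses a factor of exactly $k$.

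We handle all three features at once. Write $\ell=\log\frac1{1-\rho}$.

- In §3 we give a dispatching policy for Markovian jobs that holds $O(\ell)$ more jobs on average than the optimal single server (Theorem 3.1).
- In §4 we reduce the gap to $o(\ell)$ for a class containing all heavy-tailed jobs (Theorem 4.1). This gives heavy-traffic optimality for every Markovian job (Corollary 4.2).
- In §5 we extend heavy-traffic optimality to unknown sizes with an arbitrary, possibly continuous, distribution (Theorem 5.1).

Our starting point is the method of Gupta, Jiang, Scully and Singla [8]. They replace each Markov chain by a surrogate number, its *prevailing cost*, and act greedily on *grades*. In a queue, this surrogate shows that we need not follow the greedy order exactly. It is enough that, for each large $r$, nearly all capacity goes to jobs of grade at most $r$ whenever there are many such jobs. We use this freedom as follows.

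- Almost all capacity serves small local buffers of jobs that look short.
- A thin slice of capacity, the *token*, serves the best of all other jobs, wherever it is.
- The dispatcher sends slightly fewer arrivals to the server holding the token, so that no buffer runs dry.

The dispatcher never looks at the arriving job. The servers do need to coordinate in order to pass the token, and our constants depend on the job distribution.

## 2 The Markovian Dispatching Model

Our jobs are the Markov systems of [4, 8], with prices paid in service.

**Definition 2.1 (Markovian Job).** A job is a Markov chain on a standard Borel space, with an initial distribution, an absorbing destination, and a price $\pi^v>0$ at every other point $v$. It makes its transition out of $v$ after receiving $\pi^v$ units of service there. We call this a *step*. The job finishes after finitely many steps almost surely, and its *size* $S$, the sum of the prices paid, has finite mean.

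Service can be interrupted. So the *state* of a job is a pair $x=(v,p)$, where $p\in(0,\pi^v]$ is the unpaid part of the price. A job of known size has one step. A job of unknown integer size has unit steps. A noisy size estimate can be included in the initial state.

Let $m(x)$ be the expected remaining size from $x$, which we may assume is always finite. Along a trajectory, $m$ is a nonnegative supermartingale that decreases within each step. Let $m^*$ be its maximum along the trajectory. The job is *bounded* if $m^*$ is almost surely at most some constant, and *unbounded* otherwise. Bounded jobs have exponential tails, so every job with infinite variance is unbounded.

**Definition 2.2 (Dispatching Policy).** There are $k\ge2$ servers with positive speeds $\mu_1,\dots,\mu_k$ summing to $1$. Independent copies of a job arrive in a Poisson process of rate $\lambda$, and the load is $\rho=\lambda\mathbb E[S]<1$. A policy irrevocably assigns each arrival to a server. At each time, it divides each server's speed among that server's jobs, using only the observed history.

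Let $N(t)$ be the number of jobs at time $t$, starting from an empty system. Our objective is

$$\overline N=\limsup_{T\to\infty}\frac{I(T)}T,\qquad\text{where } I(T)=\int_0^T\mathbb E[N(t)]\,dt .$$

By Little's law, this is equivalent to mean response time.

Let $N_*$ be the optimal mean number of jobs for one server of speed $1$ that receives all arrivals. That server can imitate any dispatching policy, so $N_*$ is a lower bound on the optimum. Asymptotics are for $\rho\to1$, with the job and the speeds fixed.

## 3 Near-Optimal Dispatching via Grades

**Theorem 3.1.** *For every Markovian job and all server speeds, there are dispatching policies with $\overline N\le N_*+O(\ell)$.*

We define grades and prevailing costs in §3.1 and use them to express $N_*$ in §3.2. We give the policy in §3.3 and analyze it in §3.4.

### 3.1 Grade and Prevailing Cost

In the *$r$-penalized game*, a player serves one job at unit cost per unit of service and may give up at any time by paying $r$. Let $\Gamma(x,r)$ be the optimal expected cost from state $x$.

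**Definition 3.2 (Grade).** The grade of $x$ is $\gamma(x)=\sup\{r:\Gamma(x,r)=r\}$. Lower grades are better.

**Definition 3.3 (Prevailing Cost and Run).** The prevailing cost $Y(x)$ is the largest grade on the random trajectory from $x$. We write $Y$ for that of a new job. An *$r$-run* is a maximal part of a trajectory on which the grade is at most $r$. Let $w_x(r)$ be the expected service needed from $x$ to end the current $r$-run, with $w_x(r)=0$ if $\gamma(x)>r$.

The next lemma is the fairness property behind [4, 8, 13]. In expectation, a job behaves as if its size were its prevailing cost.

**Lemma 3.4.** *Grades are positive and strictly decrease within each step. Moreover,*

$$\Gamma(x,r)=\mathbb E[\min\{Y(x),r\}],\qquad w_x(r)=\mathbb E\big[Y(x)\mathbf 1\{Y(x)\le r\}\big].$$

*Proof.* Let $x=(v,p)$, and let $x'$ be the state after the next transition. Then

$$\Gamma(x,r)=\min\{r,\ p+\mathbb E\,\Gamma(x',r)\}.$$

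The function $r\mapsto p+\mathbb E\,\Gamma(x',r)-r$ is concave, is positive at $0$, and tends to $-\infty$. Its unique zero is $\gamma(x)$, which is therefore positive and strictly increasing in $p$.

The rule "serve while the grade is at most $r$" attains the minimum at every step and terminates, so it is optimal. It pays the penalty exactly when $Y(x)>r$. Hence $\Pr[Y(x)>r]$ is a supergradient of the concave function $\Gamma(x,\cdot)$ at $r$. Integrating gives the first formula. Subtracting the expected penalty gives the second. ∎

It follows that $\gamma(x)\le\mathbb E[Y(x)]=m(x)$, that $w_x(r)\le\min\{r,m(x)\}$, and that

$$\int_0^\infty\frac{w_x(r)}{r^2}\,dr=1. \tag{1}$$

Also, $Y$ is unbounded if and only if the job is.

From every state, the remaining length $\xi$ of an $r$-run has mean at most $r$. The Markov property then gives $\mathbb E[\xi^n]\le n!\,r^n$, and so

$$\mathbb E\big[e^{\xi/(2r)}\big]\le2. \tag{2}$$

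### 3.2 The Single-Server Benchmark

Define

$$h(r)=1-\lambda\,\mathbb E[Y\mathbf 1\{Y\le r\}],\qquad G(r)=\frac\lambda2\,\mathbb E\Big[\sum_{r\text{-runs of a new job}}(\text{length})^2\Big].$$

Then $h(r)\ge1-\rho$. Also, $G(r)/\lambda$ is the expected integral of $w_x(r)$ along a job's trajectory, so (1) gives $\int_0^\infty G(r)r^{-2}dr=\rho$.

We use one published result.

**Fact 3.5** ([11]; see also [12]). *On one server, always serving a job of least grade is optimal. Under this policy the mean of $\sum_jw_{x_j}(r)$ is $G(r)/h(r)$, and hence*

$$N_*=\int_0^\infty\frac{G(r)}{r^2h(r)}\,dr .$$

In particular $N_*\le1/(1-\rho)$. The first bound in the next lemma is a weak form of one in [14].

**Lemma 3.6.** *Always $N_*\ge\ell/2$. If $m^*\le y$ almost surely, then $N_*\ge\lambda\mathbb E[S^2]/(2y(1-\rho))$.*

*Proof.* For the second claim, a job is a single $r$-run whenever $r\ge y$. Integrate over these $r$ in Fact 3.5.

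For the first claim, revealing the sizes can only lower the optimum, so assume they are known. Then $G(r)=\frac\lambda2\mathbb E[\min\{S,r\}^2]$. Put $v(r)=\int_r^\infty G(s)s^{-2}ds$. We have $v(r)\ge\frac\lambda2\mathbb E[S\mathbf 1\{S>r\}]$, so $h\le1-\rho+2v$. Since $v(0)=\rho$,

$$N_*\ge\int_0^\infty\frac{-v'(r)}{1-\rho+2v(r)}\,dr=\frac12\log\frac{1+\rho}{1-\rho}. \qquad ∎$$

### 3.3 Designing a Dispatching Policy Using a Token

Let $\beta=\frac12\min_i\mu_i$, and assume $\rho\ge1-\beta/4$.

Each server has a *front end* consisting of two first-come first-served lists: a *buffer* of at most $M$ jobs and a *backup list* of at most $J$ jobs. All other jobs form the *pool*. The pool is only a label, and no job ever changes server. Backups are not used until §4.

**Algorithm 1.** The parameters are $M$, $J$, a threshold $b$, and a set of states $\mathcal R$.

1. *Token.* The server with the pool job of least grade holds the token and serves that job at rate $\beta$. Ties are broken by arrival order. If the pool is empty, server 1 holds the token and leaves this rate unused. Each server $i$ gives its remaining speed $f_i$ to its front end. Thus $\beta\le f_i\le1$ and $\sum_if_i=1-\beta$.
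2. *Dispatch.* Send each arrival to server $i$ with probability $f_i/(1-\beta)$.
3. *Admission.* Toss a coin for the job, with heads probability $1-\beta/4$. The job joins the buffer if the coin shows heads, its $m$ is at most $b$, and there is room. Otherwise it joins the pool.
4. *Service.* A front end serves the head of its buffer. If the buffer is empty, it serves the head of its backup list. If both are empty, it is *idle*.
5. *Exit.* A front-end job joins the pool as soon as its $m$ exceeds $b$. A job at the head of a buffer whose state is in $\mathcal R$ is *offered* to the backup list. It joins that list if there is room, and the pool otherwise.

Grades decrease within steps, so the rates change only at arrivals and transitions. Every front-end job has $\gamma\le m\le b$.

The analysis uses three conditions on the parameters.

- **(C1)** Each job carries a random variable $\sigma\ge0$, independently of other jobs, with $\mathbb E[\sigma]\ge(1-\beta/2)\mathbb E[S]$. A job with $\sigma>0$ joins the buffer whenever there is room, and does not leave it before receiving $\sigma$ units of service.
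- **(C2)** There is a number $b'$ with $b'\le b\le\frac32b'$ and $h_0:=\mathbb E[Y\mathbf 1\{Y\ge b'\}]/\mathbb E[S]>0$.
- **(C3)** Every state in $\mathcal R$ is at the start of a step and has $m\le b$. There are $u>0$ and $\eta\le1/16$ such that, from each of these states, with probability at least $1-\eta$ the job needs at least $u$ units of service before it finishes or $m$ exceeds $b$.

In the next four lemmas, constants depend only on the speeds, $\mathbb E[S]$, the law of $\sigma$, $b$, $u$, and a lower bound on $h_0$. They do not depend on $\rho$, $M$ or $J$.

### 3.4 Bounding the Loss

Call a pool job *low* if its grade is less than $b'$, and let $L(t)$ be the number of low jobs. Let $\mathrm{Idle}(t)$ be the event that some front end is idle. The first lemma charges each front-end position a cost of only $2$, however large $b$ is.

**Lemma 3.7.** *For every $T$,*

$$
\begin{aligned}
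\Big(1-\log\frac b{b'}\Big)I(T)\le{}&\big(N_*+2k(M+J)\big)T+\int_0^T\mathbb E[L(t)]\,dt\\
&+\frac1{1-\rho}\Big(\int_0^T\mathbb E[N(t)\mathbf 1_{\mathrm{Idle}(t)}]\,dt+k(M+J)\,b\,\mathbb E[N(T)]\Big).
\end{aligned}
$$

We prove Lemma 3.7 in Appendix A.

Let $\mathcal G_t$ be the history up to time $t$, with the states of jobs waiting behind the head of a buffer erased. Algorithm 1 has used nothing about these jobs except that they were admitted.

**Lemma 3.8.** *There are constants $c,C_0>0$ and $\varphi<1$, depending only on $\beta$ and the law of $\sigma$, with the following property. Put $\delta=C_0\varphi^M$. Fix a server $i$ and an interval $(s,s+T_0]$. Let $Z$ be the integral of $f_i$ over the part of the interval in which the buffer is empty. Conditionally on $\mathcal G_s$:*

*(a) The buffer is empty at time $s+T_0$ with probability at most $e^{-2c\beta T_0}+\delta/(2c\beta)$.*

*(b) $\mathbb E[e^{cZ}]\le2e^{\delta T_0}$.*

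*(c) For each integer $K\ge1$, the probability that $Z<Ku/2$ and more than $K$ jobs leave the backup list is at most $(4\eta)^{K/2}$.*

**Lemma 3.9.** *There is a constant $M_0$ such that, if $M\ge M_0$, then $\mathbb E[L(t)]=O(M)$ for all $t$.*

We prove these in Appendices B and C. Together, the three lemmas reduce our task to making idleness rare.

**Lemma 3.10.** *Suppose $M\ge M_0$ and $M,J,T_0=O(\ell)$. If $\Pr[\mathrm{Idle}(s+T_0)\mid\mathcal G_s]\le(1-\rho)^3$ for all $s$, then*

$$\overline N\le\frac{N_*+2kJ+O(M)}{1-\log(b/b')}.$$

*Proof.* For $t\ge T_0$, the count $N(t)$ is at most $N(t-T_0)$ plus the number of arrivals in between. Applying Cauchy–Schwarz to the arrivals gives

$$\mathbb E[N(t)\mathbf 1_{\mathrm{Idle}(t)}]\le(1-\rho)^3\,\mathbb E[N(t-T_0)]+(1-\rho)^{3/2}(\lambda T_0+1).$$

Substitute this and Lemma 3.9 into Lemma 3.7. We obtain

$$\alpha I(T)\le aT+C\,(1+I'(T)),$$

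where $\alpha=1-\log(b/b')-(1-\rho)^2>\frac12$, $a=N_*+2kJ+O(M)$, and $C$ does not depend on $T$.

The function $g(T)=\alpha I(T)-aT-C-Ca/\alpha$ therefore satisfies $g'\ge(\alpha/C)g$. If $g$ were ever positive, it would grow exponentially. This is impossible because $I(T)\le\lambda T^2/2$. Hence $g\le0$, and $\overline N\le a/\alpha$.

Finally, $(1-\rho)^2a\to0$, so the term $(1-\rho)^2$ in $\alpha$ is absorbed by $O(M)$. ∎

*Proof of Theorem 3.1.* Let $b_0$ be the least number with

$$\mathbb E[S\mathbf 1\{m^*\le b_0\}]\ge(1-\beta/4)\,\mathbb E[S].$$

By minimality, $\Pr[m^*\ge b_0]>0$. Since $m(x)=\mathbb E[Y(x)]$, also $\Pr[Y\ge b_0]>0$.

If a job's coin shows heads, let $\sigma$ be its service until it finishes or $m$ exceeds $b_0$. Otherwise let $\sigma=0$. Then $\mathbb E[\sigma]\ge(1-\beta/4)^2\mathbb E[S]$.

Take $b=b'=b_0$, $J=0$ and $\mathcal R=\emptyset$, so that (C1)–(C3) hold. Take $M=T_0=\lceil C\ell\rceil$ for a large constant $C$. By Lemma 3.8(a) and a union bound over servers, Lemma 3.10 applies. It gives $\overline N\le N_*+O(\ell)$. ∎

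## 4 Handling Heavy Tails

When $N_*=\Theta(\ell)$, buffers of $\Theta(\ell)$ jobs are too expensive. We instead use buffers of constant size and protect them with a few long jobs held as backups.

**Theorem 4.1.** *For every unbounded Markovian job and all server speeds, there are dispatching policies with $\overline N\le N_*+o(\ell)$.*

**Corollary 4.2.** *For every Markovian job and all server speeds, there are dispatching policies with $\overline N/N_*\to1$.*

The corollary follows from Lemma 3.6, using Theorem 3.1 for bounded jobs and Theorem 4.1 for unbounded jobs.

Fix $\varepsilon>0$. With $c$ from Lemma 3.8, put

$$u=\frac{10}{c\,\varepsilon},\qquad \eta=\frac{e^{-8/\varepsilon}}{16}. \tag{3}$$

Since $c$ does not depend on $b$ or $\mathcal R$, we may choose them after $u$ and $\eta$.

**Lemma 4.3.** *Suppose (C1)–(C3) hold with $b'=b$ and the values in (3). Suppose each job admitted to a buffer is offered to the backup list with probability at least $q>0$. Then, for suitable $M$ and $J$,*

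$$\overline N\le N_*+2k\varepsilon\ell+O(1),$$

*where the constant may also depend on $\varepsilon$ and $q$.*

*Proof.* Let $K=\lceil\varepsilon\ell\rceil$ and $J=K+1$. Fix a server, and condition on $\mathcal G_s$.

Apart from the current head, the jobs that pass through its buffer are independent and identically distributed. Each is offered with probability at least $q$. By (2), the service each receives there has an exponential tail, and so does that of the current head. Hence the buffer service between consecutive offers has an exponential tail.

By a Chernoff bound, there is a constant $C_1$ such that producing $J$ offers takes more than $C_1\ell$ units of buffer service with probability at most $e^{-4\ell}$. Set $T_0=(C_1\ell+Ku/2)/\beta=O(\ell)$. Choose a constant $M\ge M_0$ so large that $\delta T_0\le\ell$.

Suppose the front end is idle at time $s+T_0$, so that its backup list is empty. If at least $J$ offers were made in the interval, then either all were accepted or the list was full at some time. In both cases, more than $K$ backups left. So one of the following occurred.

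1. $Z\ge Ku/2$. By Lemma 3.8(b), this has probability at most $2e^{\delta T_0-cKu/2}\le2e^{-4\ell}$.
2. $Z<Ku/2$ and more than $K$ backups left. By Lemma 3.8(c), this has probability at most $e^{-4\ell}$.
3. $Z<Ku/2$ and fewer than $J$ offers were made. The buffer then received at least $\beta T_0-Z>C_1\ell$ units of service, so this has probability at most $e^{-4\ell}$.

The total over all servers is at most $4k(1-\rho)^4$, which is at most $(1-\rho)^3$ for $\rho$ near $1$. Apply Lemma 3.10. ∎

*Proof of Theorem 4.1.* Keep $b_0$ and $\sigma$ from the proof of Theorem 3.1. Let $y=\max\{2u/\eta,\,2b_0\}$. Let $\mathcal R$ consist of the states at the start of a step with

$$\gamma(x)\ge y\quad\text{and}\quad m(x)\le\eta b/2 .$$

As $b\to\infty$, the probability that a job visits $\mathcal R$ before $m$ exceeds $b$ tends to $\Pr[Y\ge y]>0$. Fix $b$ so that this probability is positive. This gives $q>0$.

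States in $\mathcal R$ have $m>b_0$, so (C1) still holds. Condition (C2) holds with $b'=b$ because $Y$ is unbounded.

For (C3), let $x\in\mathcal R$, and let $p$ be the probability of finishing within $u$ units of service. Serving for $u$ units and then giving up shows that

$$y=\Gamma(x,y)\le u+(1-p)y .$$

Hence $p\le u/y\le\eta/2$. By the maximal inequality for supermartingales, $m$ ever exceeds $b$ with probability at most $m(x)/b\le\eta/2$.

Lemma 4.3 now applies for every $\varepsilon>0$. Let $\varepsilon\to0$ sufficiently slowly as $\rho\to1$. ∎

## 5 Handling Continuous Size Distributions

Now let $S>0$ have any distribution with finite mean. Suppose we observe only a job's *age* $a$, the service it has received so far. This need not be a Markovian job in the sense of Definition 2.1.

Write $\bar F(a)=\Pr[S>a]$ and $m(a)=\mathbb E[S-a\mid S>a]$. Fact 3.5 also holds in this model [11]. With $\Gamma(a,r)$ the value of the penalized game, for almost every $r$ we have

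$$w_a(r)=\Gamma(a,r)-r\,\partial_r\Gamma(a,r),\qquad h(r)=1-\lambda w_0(r),\qquad G(r)=\lambda\int_0^\infty\bar F(a)\,w_a(r)\,da,$$

and again $\int_0^\infty G(r)r^{-2}dr=\rho$.

**Theorem 5.1.** *For unknown sizes with any distribution of finite mean, and for all server speeds, there are dispatching policies with $\overline N/N_*\to1$.*

*Proof.* Pad each job with dummy service up to the size $S_d=d\lceil S/d\rceil$. The padded job is Markovian, with steps of price $d$, and padding only increases the number of jobs we count. We mark its quantities with $d$.

*The benchmark converges.* Fix $\rho$ and let $d\to0$. Rounding a stopping age up to the grid shows that $\Gamma_d(a,r)$ is within $d$ of $\Gamma(d\lfloor a/d\rfloor,r)$. So $\Gamma_d(a,\cdot)\to\Gamma(a,\cdot)$ whenever $\bar F(a)>0$ and $a$ is not an atom of $S$.

These functions are concave, so their derivatives converge almost everywhere. By dominated convergence, $h_d\to h$ and $G_d\to G$ almost everywhere. Since $\int G_d\,r^{-2}dr=\rho_d\to\rho$, Scheffé's lemma gives $N_{*,d}\to N_*$.

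For each $\rho$, choose $d\le1-\rho$ so small that $N_{*,d}\le N_*+1$ and $1-\rho_d\ge(1-\rho)/2$. It remains to satisfy (C1)–(C3) with constants that do not depend on $d$.

*Condition (C2).* Giving up at a grid age $a$ shows that

$$\mathbb E[Y_d\mathbf 1\{Y_d\ge b'\}]\ge\mathbb E[S_d]-\Gamma_d(0,b')\ge\bar F(a)\,(m(a)-b').$$

The functions $m$ and $\bar F$ are right-continuous. So $h_0$ is bounded below for all small $d$, provided that $b'<\sup_am(a)$.

*Case 1: $\bar m=\sup_am(a)$ is finite.* For $\varepsilon\le1/5$, take $b=(1+\varepsilon)\bar m$, $b'=(1-\varepsilon)\bar m$, $J=0$ and $\mathcal R=\emptyset$. For small $d$ we always have $m_d\le b$. So (C1) holds with $\sigma=S$ on heads and $\sigma=0$ on tails.

Choose $M$ and $T_0$ as in Theorem 3.1. Lemma 3.10 gives $\overline N\le(1+O(\varepsilon))(N_{*,d}+O(\ell))$. Lemma 3.6 gives $N_{*,d}=\Omega(1/(1-\rho))$.

*Case 2: $m$ is unbounded.* Choose $a_0$ with $\mathbb E[\min\{S,a_0\}]\ge(1-\beta/8)\mathbb E[S]$. Let $\sigma=\min\{S,a_0\}$ on heads and $\sigma=0$ on tails. Define $u$ and $\eta$ by (3).

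Some $a_1\ge a_0$ satisfies $\bar F(a_1+u+1)\ge(1-\eta)\bar F(a_1)$, since otherwise $m$ would be bounded. Let $\mathcal R$ contain only the first grid age that is at least $a_1$, and let

$$b=b'=1+\sup\{m(a):a\le a_1+u+2\}.$$

For small $d$, conditions (C1) and (C3) hold, and we may take $q=\bar F(a_1+1)$. Lemma 4.3 gives $\overline N\le N_{*,d}+2k\varepsilon\ell+O(1)$. Lemma 3.6 gives $N_{*,d}\ge\ell/2$.

In both cases, let $\varepsilon\to0$ sufficiently slowly. ∎

## 6 Related Work

Our grades are reciprocals of Gittins indices. The prevailing-cost argument goes back to Weber [13] and Dumitriu et al. [4]. Gupta et al. [8] turned it into a reduction from Markov systems to deterministic surrogates. The queueing identity (1) and the work decomposition underlying Appendix A are due to Scully et al. [11]. We add the token, the dispatching rule that compensates for it, the backups, and their analysis.

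With a central queue, Grosof et al. [6] analyze shortest-remaining-processing-time scheduling. Scully et al. [11] bound the gap of the Gittins policy by $O(k\ell)$, and Hong and Scully [9] extend this to renewal arrivals and setup times. These policies move jobs between servers. Theorem 3.1 obtains the same dependence on load without moving any job. Xie et al. [16] study heavy-traffic optimality in the generalized switch, with known sizes.

For immediate dispatch, joining the shortest queue pools the servers in heavy traffic when sizes are exponential [5]. With known sizes, Avrahami and Azar [1] give worst-case guarantees. Down and Wu [3] and Grosof et al. [7] obtain heavy-traffic optimality by balancing each size class across the servers. Xie et al. [15] treat known sizes with first-come first-served servers. Our policy does not balance the pool at all.

Keeping a logarithmic safety stock to prevent idleness is a classical idea in heavy-traffic control [2, 10], and our buffers play that role. We do not know whether Corollary 4.2 can be achieved by dispatching alone, with each server running its own Gittins policy.

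## A Proof of Lemma 3.7

Let $W_r(t)=\sum_jw_{x_j(t)}(r)$, where the sum is over the jobs present. By (1),

$$N(t)=\int_0^\infty \frac{W_r(t)}{r^2}\,dr .$$

We split this integral at $b'$ and $b$.

**Levels $r<b'$.** Only jobs of grade less than $b'$ contribute, and each contributes at most $1$. The total is at most $k(M+J)+L(t)$.

**Levels $b'\le r<b$.** Since $w_x(r)\le r$, the total is at most $N(t)\log(b/b')$.

**Levels $r\ge b$.** Fix such an $r$. Let $A(t)$ be the total service that the jobs will actually need to end their current $r$-runs. Its conditional mean given the history is $W_r(t)$. Let $B(t)\le1$ be the total rate given to jobs of grade at most $r$.

The process $A$ falls at rate $B$. Whenever a run begins, $A$ jumps by the length $\xi$ of that run. Call the beginning of a run a *restart* if it is not at the job's arrival.

Front-end jobs never restart, since their grades are at most $b$. Only one pool job is in service at a time. So almost surely no two runs begin simultaneously, and

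$$A(T)=\sum\xi-\int_0^TB\,dt,\qquad \frac{A(T)^2}2=\sum\Big(\xi A(t-)+\frac{\xi^2}2\Big)-\int_0^TBA\,dt .$$

By Lemma 3.4, arrivals bring runs at mean rate $1-h(r)$, independently of $A(t-)$. The sum of the terms $\xi^2/2$ has mean at most $G(r)T$. Taking expectations in the two identities gives

$$\mathbb E\int_0^T(1-B)\,dt+\mathbb E\sum_{\text{restarts}}\xi=h(r)T+\mathbb E[W_r(T)], \tag{4}$$

$$h(r)\int_0^T\mathbb E[W_r]\,dt\le G(r)T+\mathbb E\int_0^T(1-B)W_r\,dt+\mathbb E\sum_{\text{restarts}}\xi A(t-). \tag{5}$$

Front-end jobs contribute at most $Q=k(M+J)b$ to $W_r$, because $w_x(r)\le m(x)\le b$. We use this twice.

- Suppose $B<1$ and no front end is idle. Then the token is not serving a job of grade at most $r$. So the pool contains no such job, and $W_r\le Q$.
- Just before a restart, the restarting job has the least grade in the pool, and this grade exceeds $r$. So again $W_r\le Q$. The length $\xi$ depends only on that job's trajectory, and $A(t-)$ depends only on those of the others. Hence the last term of (5) is at most $Q\,\mathbb E\sum_{\text{restarts}}\xi$.

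Combining these bounds with (4) and (5), and using $h(r)\ge1-\rho$, we get

$$\int_0^T\mathbb E[W_r]\,dt\le\frac{G(r)}{h(r)}T+QT+\frac1{1-\rho}\Big(Q\,\mathbb E[W_r(T)]+\int_0^T\mathbb E[W_r\mathbf 1_{\mathrm{Idle}}]\,dt\Big).$$

Divide by $r^2$ and integrate over $r\ge b$. The first term gives at most $N_*T$ by Fact 3.5. The second gives $k(M+J)T$. In the remaining terms, use $\int W_r\,r^{-2}dr\le N$. Adding the three ranges of levels proves the lemma. ∎

## B Proof of Lemma 3.8

By (C1) and $\rho\ge1-\beta/4$,

$$\frac{\lambda\mathbb E[\sigma]}{1-\beta}\ge\frac{1-3\beta/4}{1-\beta}\ge1+\frac\beta4 .$$

So there is $\theta>0$, independent of $\rho$, with

$$\frac{\lambda\,\mathbb E[1-e^{-\theta\sigma}]}{1-\beta}\ge\theta\Big(1+\frac\beta8\Big).$$

Put $c=\theta\beta/16$, $\varphi=\mathbb E[e^{-\theta\sigma}]$ and $\delta=(\theta+2c)\varphi^{M-1}$.

Let $U(t)$ be the total unserved part of $\sigma$ among the jobs in the buffer, and let

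$$F(t)=\mathbb E\big[e^{-\theta U(t)}\mid\mathcal G_t\big]\in(0,1].$$

Service lowers $U$ at rate at most $f_i$. Arrivals come at rate $\lambda f_i/(1-\beta)$, and each adds its $\sigma$ to $U$ if there is room. So when there is room, the drift of $F$ is at most $-2cf_iF$.

When the buffer is full, the drift is at most $\theta F$. In that case $M-1$ jobs are hidden from $\mathcal G_t$, and they are conditionally independent. Each contributes a factor of at most $\varphi$ to $F$, since jobs that fail the coin toss or the test on $m$ have $\sigma=0$. Thus $F\le\varphi^{M-1}$. In all cases,

$$\text{drift of }F\ \le\ -2cf_iF+\delta. \tag{6}$$

(a) We have $f_i\ge\beta$, and $F=1$ when the buffer is empty. Integrating (6) gives the claim.

(b) Let $Z(t)$ be the part of $Z$ accumulated by time $t$. By (6), and because $F=1$ whenever $Z$ grows, the process

$$(1+F(t))\,e^{cZ(t)-\delta(t-s)}$$

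is a supermartingale. Its initial value is at most $2$.

(c) Backups are served in order. If more than $K$ leave, then the first $K$ whose backup service starts in the interval also leave during it. Together they receive at most $Z$ units of service. If $Z<Ku/2$, more than half of them leave after receiving less than $u$.

By (C3), each does so with probability at most $\eta$, conditionally on the past. A union bound over subsets gives $2^K\eta^{K/2}=(4\eta)^{K/2}$. ∎

## C Proof of Lemma 3.9

Fix $t$. Let $\tau$ be the supremum of the times in $[0,t]$ at which no job is low. For an integer $n\ge0$, let $E_n$ be the event $n\le t-\tau<n+1$, and put $s=t-n$. All intervals below are intersected with $[0,\infty)$.

During $(\tau,t]$ the token serves only low jobs. Suppose $E_n$ occurs, and consider a job that is low at a time $t'\in[\tau,t]$. Either it was in a buffer at time $s-1$, or it arrived or left a backup list during $(s-1,t']$, or it is the one pool job in service at $\tau$. Hence

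$$L(t')\le kM+1+\#\{\text{arrivals and backup departures in }(s-1,t']\}. \tag{7}$$

We claim that

$$\Pr[E_n]\le e^{O(M)-\Omega(n)}. \tag{8}$$

On $E_n$, all capacity in $(s,t]$ goes to buffer jobs and low jobs, except for that of front ends with empty buffers. Once a job's grade exceeds $b$, it is in the pool and receives no more service in this interval. So a job present at time $s$ receives at most the rest of its current $b$-run.

A later arrival receives at most its *demand*. On heads, this is the service until it finishes or its grade exceeds $b$. On tails, it is the service until it finishes or its grade is at least $b'$.

By Lemma 3.4 and (C2), demands arrive at mean rate at most $\rho(1-\beta h_0/4)\le1-3\kappa$, where $\kappa=\beta h_0/12$. By (2), they have exponential tails.

Fix a small constant $\zeta\in(0,\kappa/k]$. Let $K=\lfloor2\zeta n/u\rfloor+1$, and let $Z_i$ be the quantity in Lemma 3.8 for server $i$ and the interval $(s-1,t]$. Choose $M_0$ so that $\delta\le c\zeta/2$. Each of the following events has probability $O(e^{-\Omega(n)})$.

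1. The arrivals in $(s,t]$ have total demand above $(1-2\kappa)n$. This follows from a Chernoff bound.
2. More than $\zeta n$ jobs arrive in $(s-1,s]$. This follows from the Poisson tail.
3. Some $Z_i$ exceeds $\zeta n$. This follows from Lemma 3.8(b).
4. Some server has $Z_i\le\zeta n$ and more than $K$ backup departures in $(s-1,t]$. This follows from Lemma 3.8(c).

Call a job *old* if, at time $s$, it is in a buffer, is low, is served by the token, or is among the first $K$ backups of its server. Suppose $E_n$ occurs and none of the four events does. By (7), there are $O(M+\zeta n)$ old jobs. During $(s,t]$ they must together receive service at least

$$n-k\zeta n-(1-2\kappa)n\ge\kappa n .$$

Given the history at time $s$, their remaining $b$-runs are independent. By (2), these runs sum to at least $\kappa n$ with probability at most $2^{O(M+\zeta n)}e^{-\kappa n/(2b)}$. Taking $\zeta$ small enough proves (8).

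Finally, let $V_n$ count the arrivals and backup departures in $(t-n-1,t]$. We always have $Z_i\le n+1$, so Lemma 3.8(c) gives $\mathbb E[V_n^2]=O((n+1)^2)$.

By (8), there is $n_0=O(M)$ such that $\Pr[E_n]\le e^{-\Omega(n)}$ for all $n>n_0$. Then (7) and Cauchy–Schwarz give

$$\mathbb E[L(t)]\le kM+1+\mathbb E[V_{n_0}]+\sum_{n>n_0}\big(\mathbb E[V_n^2]\,\Pr[E_n]\big)^{1/2}=O(M). \qquad ∎$$
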